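\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bA}{\mathbb A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\hens}{\mathrm h}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Extendability of tame symplectic actions]{A short proof of the extendability of tame symplectic actions on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
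Let $X$ be a K3 surface with good reduction in residue characteristic $p$.
Matsumoto proved that a finite symplectic group of automorphisms of $X$ of order prime to $p$
acts on some proper smooth model, after a finite extension of the base field.
His proof classifies the symplectic actions on rational double points and resolves each by explicit blow-ups.
We replace the classification and the blow-ups with one dimension count on Artin's space of simultaneous resolutions.
The argument is the same for all groups, singularities and characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complete discrete valuation ring $\cO_K$ with uniformizer $\varpi$,
fraction field $K$ of characteristic $0$, and perfect residue field $k$ of characteristic $p \geq 0$.
``Prime to $p$'' means invertible in $k$.

Suppose that a K3 surface $X$ over $K$ has good reduction,
so that it is the generic fiber of a proper smooth algebraic space over $\cO_K$.
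Such a model need not be unique, and an automorphism of $X$ need not be regular on it.
A subgroup $G \subset \Aut(X)$ is called \emph{extendable} if,
over some finite extension of $K$, its action extends to some proper smooth model.
It is called \emph{symplectic} if it fixes a nonzero global $2$-form.
The purpose of this paper is to give a short proof of the following theorem of Matsumoto.

\begin{thm}[{\cite[Theorem 1.1]{Mat}}] \label{thm:main}
Let $X$ be a K3 surface over $K$ with good reduction.
Every finite symplectic subgroup of $\Aut(X)$ whose order is prime to $p$ is extendable.
\end{thm}

By work of Liedtke and Matsumoto \cite{LM}, the group acts on a projective model
whose special fiber has only rational double points (RDPs).
The difficulty is to resolve these equivariantly.
This is the subject of the next theorem, of which we also reprove both directions.
The terminology is recalled in Section \ref{sec:prelim}.

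\begin{thm}[{\cite[Theorem 1.3]{Mat}}] \label{thm:local}
Let $B$ be the local ring of a flat $\cO_K$-scheme of finite type at a $k$-rational point $x$ of the special fiber.
Assume that $B \otimes k$ is an RDP and $B \otimes K$ is smooth.
For an $\cO_K$-linear action on $B$ of a finite group $G$ of order prime to $p$, the following are equivalent.
\begin{enumerate}
\item The action is symplectic.
\item Over some finite extension of $K$, there is a $G$-equivariant simultaneous resolution of $B$.
\end{enumerate}
\end{thm}

The proof of (1)$\Rightarrow$(2) in \cite[Section 3]{Mat}, the only one known to us,
starts from the table of local fundamental groups of RDPs in all characteristics.
It lists the possible pairs of a group and a singularity, puts their equations in normal form,
and finds a suitable ideal to blow up in each case.
The converse is also checked on normal forms.

Our strategy is as follows.
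The group $G$ acts on a versal deformation space $\Spec \Lambda$ of the singularity,
and on Artin's finite cover $\Spec A \to \Spec \Lambda$ parametrizing simultaneous resolutions.
We want the map between the two fixed loci to be surjective.
Both are smooth and irreducible, so it is enough that they have the same dimension.
This holds if the surface over the generic fixed point of $\Spec A$ is smooth, because the cover is then \'etale at that point.
If it were singular, its exceptional divisor $E$ would survive in every invariant first-order deformation, the point being generic.
But an invariant $2$-form identifies the obstruction space $H^1(E, \cO_E(E))$ with the dual of $H^0(E, \cO_E)$.
So this space has a nonzero invariant element, and that yields an invariant deformation in which $E$ does not survive.

For a non-symplectic action the obstruction space has no invariants, so $E$ always survives, and this gives the converse.
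Thus the adjunction formula accounts for the role of the symplectic condition, a point left open in the introduction of \cite{Mat}.

Besides standard facts on RDPs and deformation theory, we use two results:
Artin's representability theorem (Theorem \ref{thm:Artin})
and the existence of the projective model (Proposition \ref{prop:LM}).
Neither involves a group, and both come from papers on which \cite{Mat} also relies.
No result of \cite{Mat} is used, but the passage from Theorem \ref{thm:local} to Theorem \ref{thm:main}
in Section \ref{sec:proof} follows that paper.
We do not revisit its examples of non-extendable actions.

Several ingredients are classical.
Proposition \ref{prop:versal} is essentially \cite[Lemma 3.3]{Art}.
The map in Lemma \ref{lem:normal}(2) goes back to Burns and Wahl \cite{BW},
and group actions on versal deformations were studied by Rim \cite{Rim} and Slodowy \cite{Slo}.
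The closest precedent for our use of fixed loci is \cite[Section 8]{Slo},
which treats the groups of Dynkin diagram symmetries by Lie theory, in characteristic zero or large characteristic.
A different route to Theorem \ref{thm:local}, through Shepherd-Barron's Weyl group action on resolutions \cite{SB},
is suggested in \cite[Section 3]{Mat}; we do not need that action.

\section{Resolutions and tame actions} \label{sec:prelim}

From now on $G$ is a finite group of order prime to $p$.
Taking $G$-invariants is then exact on $\cO_K[G]$-modules.
Base change to a ring is indicated by a subscript.
Ring homomorphisms and derivations are $\cO_K$-linear.

\begin{defn}
(1) An \emph{RDP family} is a flat separated morphism $\cV \to S$ of finite type
whose geometric fibers are surfaces with at worst RDPs and whose non-smooth locus is finite over $S$.

(2) A \emph{simultaneous resolution} of $\cV$ is a proper morphism $\cY \to \cV$
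from an algebraic space smooth over $S$ which gives the minimal resolution of every geometric fiber.
If $G$ acts on $\cV$, the resolution is \emph{equivariant} if the action lifts to $\cY$.

(3) Let $B$ be as in Theorem \ref{thm:local}.
By a simultaneous resolution of $B$ we mean the restriction to $\Spec B$ of a simultaneous resolution of a Zariski neighborhood of $x$.
The action of $G$ on $B$ is \emph{symplectic} if it is trivial on the fiber at $x$ of the canonical sheaf of $\Spec B_k$.
\end{defn}

A simultaneous resolution is an isomorphism over the smooth locus of $\cV \to S$,
and the preimage of that locus is schematically dense.
Hence an automorphism of $\cV$ has at most one lift to $\cY$, and $\cY$ is equivariant as soon as each element of $G$ lifts.

We recall that an RDP is a hypersurface singularity,
and that having at worst RDPs is an open condition on the total space of a flat family of surfaces.
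If $V$ is an affine surface with at worst RDPs over a perfect field and $\pi \colon Y \to V$ is its minimal resolution, then
\begin{equation} \label{eq:RDP}
H^0(Y, \cO_Y) = \cO(V), \quad H^1(Y, \cO_Y) = 0, \quad H^2(Y, \mathcal F) = 0, \quad \omega_Y = \pi^* \omega_V,
\end{equation}
where $\mathcal F$ is any coherent sheaf.
For the deformation theory of smooth schemes, complete intersections and divisors, see \cite{Har}.

\begin{thm}[{Artin \cite[Theorem 1]{Art}}] \label{thm:Artin}
Let $\cV \to S$ be an RDP family, with $S$ of finite type over $\cO_K$.
The functor sending an $S$-scheme $T$ to the set of isomorphism classes of simultaneous resolutions of $\cV \times_S T$
is represented by a locally quasi-separated algebraic space $R$, locally of finite type over $S$.
\end{thm}

The theorem also applies over a Henselization of such an $S$, since the family descends to an \'etale neighborhood.
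By the definition of the functor, $R \to S$ is bijective on geometric points,
and is an isomorphism over the open set where the fibers of $\cV$ are smooth.

We also need the usual linearization of tame actions.
If $G$ acts on a ring $A$, let $A_G$ be the quotient of $A$ by the ideal generated by all $ga - a$.
Thus $\Spec A_G$ is the fixed locus.

\begin{lem} \label{lem:tame}
\ \begin{enumerate}
\item Let $M \to \overline U$ be a surjection from an $\cO_K[G]$-module to a finite-dimensional $k[G]$-module.
There are an $\cO_K[G]$-module $U$, finite and free over $\cO_K$,
and an equivariant map $U \to M$ inducing $U \otimes k \cong \overline U$.
\item Let $G$ act on the Henselization $A$ of a smooth $\cO_K$-algebra at a $k$-rational point of the special fiber.
Then $A_G \cong \cO_K[t_1, \dots, t_d]^{\hens}$ for some $d$.
For every homomorphism from $A_G$ to a field $L$ we have
\[ \Der(A, L)^G = \Der(A_G, L) \cong L^d. \]
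\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $\overline U$ is projective, as $k[G]$ is semisimple.
By lifting idempotents we lift it to a projective $\cO_K[G]$-module $U$, and then $U \to \overline U$ lifts to $M$.

(2) Applying (1) to $\fm_A \to \fm_A / (\fm_A^2 + \varpi A)$ gives an equivariant isomorphism $\Sym(U)^{\hens} \cong A$.
The elements $gv - v$ ($v \in U$) span a complement of $U^G$ in $U$, so $A_G \cong \Sym(U^G)^{\hens}$.
A derivation $A \to L$ is invariant if and only if it kills all $ga - a$.
These elements map to $0$ in $L$, so by the Leibniz rule it then kills the ideal they generate.
\end{proof}

\section{Equivariant resolutions of rational double points} \label{sec:local}

Let $B$, $x$ and $G$ be as in Theorem \ref{thm:local}.
We construct the rings $\Lambda$ and $A$ of the introduction,
compute the obstruction space of the exceptional divisor (Lemma \ref{lem:normal}),
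and then compare the fixed loci.
The main step is Proposition \ref{prop:generic}.

\subsection{The versal family and its resolution}

Choose a finite $G$-stable subset of $\fm_B$ such that $B$ is a localization of the algebra it generates.
This writes $B = (\cO_K[z_1, \dots, z_n]/J)_{\fn}$, where $\fn = (\varpi, z_1, \dots, z_n)$ and $G$ permutes the $z_i$.
Since $B$ is flat and $B_k$ is a complete intersection, $J / \fn J$ has dimension $r = n - 2$.
By Lemma \ref{lem:tame}(1), $J_{\fn}$ is generated by the components of a polynomial map
\[ f \colon \bA^n_{\cO_K} \to \bA^r_{\cO_K} \]
which is equivariant for some linear action of $G$ on $\bA^r_{\cO_K}$.

For a complete intersection $V$ given by $r$ equations in $n$ variables,
let $T^1(V)$ be the cokernel of the Jacobian matrix $\cO(V)^n \to \cO(V)^r$.
It commutes with base change and is supported on the non-smooth locus.
Let $M$ be the $\cO_K$-module of polynomial maps $\bA^n \to \bA^r$ of degree at most $e$,
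where $e$ is so large that $M$ surjects onto the finite-dimensional space $T^1(\Spec B_k)$.
The group $G$ acts on $M$ by conjugation.
Let $\Lambda = \Sym(M^\vee)^{\hens}$ be the Henselization of the affine space of such maps at the origin of its special fiber,
and let $u \in M \otimes \Lambda$ be the universal map.
Then $G$ acts on
\[ (f + u = 0) \subset \bA^n_\Lambda, \]
compatibly with its action on $\Lambda$.

Near $x$ this scheme is a flat family of complete intersection surfaces, whose non-smooth locus $\Sigma$ is quasi-finite at $x$.
As $\Lambda$ is Henselian, $\Spec \cO_{\Sigma, x}$ is open and closed in $\Sigma$ and finite over $\Lambda$.
So a small $G$-stable affine neighborhood $\cV$ of $x$ is an RDP family over $\Lambda$,
and $x$ is the only singular point of its closed fiber.
The $\Lambda$-module $T^1(\cV)$ is finite, so by Nakayama's lemma
\begin{equation} \label{eq:T1}
M \otimes \Lambda \to T^1(\cV) \quad \text{is surjective.}
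\end{equation}
We recover $B$ by restricting $\cV$ to the $G$-fixed $\cO_K$-point $u = 0$ and localizing at $x$.

The residue $\omega$ of $dz_1 \wedge \dots \wedge dz_n / \prod_i (f_i + u_i)$ generates $\omega_{\cV/\Lambda}$.
The group $G$ multiplies it by a character $\chi \colon G \to \cO_K^*$,
the ratio of the determinants of the two linear actions.
Roots of unity of order prime to $p$ inject into $k^*$.
Hence the action on $B$ is symplectic if and only if $\chi = 1$.

Now let $R$ be the space of Theorem \ref{thm:Artin} for $\cV \to \Spec \Lambda$,
and let $A$ be its Henselian local ring at the $k$-point given by the minimal resolution of $\cV_k$.
Since $R$ is locally quasi-finite over the Henselian ring $\Lambda$,
the ring $A$ is finite over $\Lambda$ and $\Spec A \to R$ is \'etale (cf.\ \cite[p.~332]{Art}).
In particular,
\begin{equation} \label{eq:etale}
\Spec A \to \Spec \Lambda \text{ is \'etale wherever the fiber of $\cV$ is smooth.}
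\end{equation}
By transport of structure $G$ acts on $R$ and fixes the chosen point.
So it acts on $A$ and on the universal resolution $\cY \to \cV_A$.

\begin{prop} \label{prop:versal}
The ring $A$ is the Henselization of a smooth $\cO_K$-algebra.
For every homomorphism from $A$ to a perfect field $L$, the Kodaira--Spencer map
$\Der(A, L) \to H^1(\cY_L, T_{\cY_L})$ is surjective.
\end{prop}

\begin{proof}
Let $C'$ be an Artinian local $\cO_K$-algebra with perfect residue field $L$,
and let $C = C'/I$ with $\fm_{C'} I = 0$.
Let $\psi \colon A \to C$ be a homomorphism, not necessarily local.
We claim that every flat lifting $Y'$ of $\cY_C$ to $C'$ is induced by a lifting $A \to C'$ of $\psi$.
The case $C' = L[\varepsilon]$, $C = L$ is the second assertion.
The case $L = k$ gives the first by the infinitesimal criterion,
since some $Y'$ exists by the vanishing of $H^2(\cY_k, T_{\cY_k})$.

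By \eqref{eq:RDP} and induction on length, $H^1(Y', \cO_{Y'} \otimes_{C'} Q) = 0$ for every finite $C'$-module $Q$.
So the functor $Q \mapsto H^0(Y', \cO_{Y'} \otimes_{C'} Q)$ is exact.
It follows that $H^0(Y', \cO_{Y'})$ is flat over $C'$ and that its formation commutes with passing to quotients of $C'$.
The map of flat $C$-modules $\cO(\cV_C) \to H^0(\cY_C, \cO)$ is bijective, because it is so over $L$.
Thus $V' = \Spec H^0(Y', \cO_{Y'})$ is a flat lifting of $\cV_C$.

The isomorphism classes of flat liftings of $\cV_C$ form a torsor under $T^1(\cV_L) \otimes_L I$, which acts by perturbing the equations.
The liftings of $\Lambda \to C$ to $C'$ form a torsor under $M \otimes I$, which acts by perturbing $u$.
By \eqref{eq:T1}, one of the latter gives $\cV_{C'} \cong V'$ as liftings of $\cV_C$.
Now $Y' \to \cV_{C'}$ is a simultaneous resolution,
since $Y'$ is flat and the other conditions can be checked modulo $I$.
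It defines a $C'$-point of $R$ extending the $C$-point given by $\psi$.
As $\Spec A \to R$ is \'etale, the claim follows.
\end{proof}

\subsection{The exceptional divisor}

\begin{lem} \label{lem:normal}
Let $G$ act on a singular affine surface $V$ with only RDPs over a perfect field,
and let $\omega$ be a generator of $\omega_V$.
Let $E$ be the reduced exceptional divisor of the minimal resolution $Y \to V$, and let $N_E = \cO_E(E)$.
\begin{enumerate}
\item We have $H^0(E, N_E) = 0$, and $H^1(E, N_E)$ is dual to $H^0(E, \cO_E) \cdot \omega$ as a representation of $G$.
\item The natural map $H^1(Y, T_Y) \to H^1(E, N_E)$ is surjective.
It kills the class of every first-order deformation of $Y$ to which $E$ lifts flatly.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By adjunction $\omega_E = \omega_Y|_E \otimes N_E$, and $\omega_Y|_E = \cO_E \cdot \omega$ by \eqref{eq:RDP}.
So Serre duality, which commutes with automorphisms, makes $H^i(E, N_E)$ dual to $H^{1-i}(E, \cO_E) \cdot \omega$.
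Moreover $H^1(E, \cO_E)$ is a quotient of $H^1(Y, \cO_Y) = 0$.

(2) The map $T_Y \to N_E$ is surjective at the smooth points of $E$, so its cokernel has finite support and hence no $H^1$.
As $H^1(Y, -)$ is right exact on coherent sheaves by \eqref{eq:RDP}, surjectivity follows.
Let a deformation be glued from trivial ones by a cocycle of vector fields $(\theta_{ij})$.
If $E$ lifts, its liftings in the trivial pieces are local sections of $N_E$,
and the image of $(\theta_{ij})$ in $N_E$ is their coboundary up to sign.
\end{proof}

\subsection{The fixed loci}

By Proposition \ref{prop:versal}, Lemma \ref{lem:tame}(2) applies to $A$ as well as to $\Lambda$.
In particular $A_G$ and $\Lambda_G$ are domains of characteristic $0$.

\begin{prop} \label{prop:generic}
Let $L$ be the fraction field of $A_G$.
If the action of $G$ on $B$ is symplectic, then $\cV_L$ is smooth.
\end{prop}

\begin{proof}
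Suppose not. The group $G$ acts $L$-linearly on the minimal resolution $Y = \cY_L$ of $\cV_L$.
Let $E \neq \emptyset$ be the reduced exceptional divisor.
Proposition \ref{prop:versal} and Lemma \ref{lem:normal}(2) give equivariant surjections,
which remain surjective on invariants:
\[ \Der(A, L)^G \to H^1(Y, T_Y)^G \to H^1(E, N_E)^G. \]
Since $\chi = 1$, the element $1 \cdot \omega$ of $H^0(E, \cO_E) \cdot \omega$ is invariant.
So the last space is nonzero by Lemma \ref{lem:normal}(1).

On the other hand, let $D \in \Der(A, L)^G$.
It factors through $A_G$ by Lemma \ref{lem:tame}(2), and so extends to a derivation $D \colon L \to L$ of the fraction field.
The homomorphism $A \to L[\varepsilon]$ defined by $D$ is therefore the composite of $A \to L$ with the ring homomorphism
\[ \mathrm{id} + \varepsilon D \colon L \to L[\varepsilon]. \]
Thus the corresponding deformation of $Y$ is the base change of $Y$ along $\mathrm{id} + \varepsilon D$,
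and the base change of $E$ is a flat lifting of $E$ inside it.
By Lemma \ref{lem:normal}(2), $D$ maps to $0$ in $H^1(E, N_E)$.
This contradicts surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(1)$\Rightarrow$(2).
Let $L$ be as in Proposition \ref{prop:generic}.
By that proposition and \eqref{eq:etale}, the equivariant map $\Der(A, L) \to \Der(\Lambda, L)$ is bijective.
Taking invariants and using Lemma \ref{lem:tame}(2), we get $\dim A_G = \dim \Lambda_G$.
The morphism $\Spec A_G \to \Spec \Lambda_G$ is finite and its target is irreducible, so it is surjective.

Its pullback to the $\cO_K$-point $u = 0$ is then finite over $\cO_K$ with nonempty generic fiber,
so it has an $\cO_{K'}$-point for some finite extension $K'/K$.
This point is a $G$-invariant homomorphism $A \to \cO_{K'}$ lying over $u = 0$.
Hence $G$ acts $\cO_{K'}$-linearly on $\cY_{\cO_{K'}} \to \cV_{\cO_{K'}}$.
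Localizing at $x$, we obtain an equivariant simultaneous resolution of $B \otimes \cO_{K'}$.

(2)$\Rightarrow$(1).
Condition (1) is unaffected by extending $K$.
So we may assume that there is an equivariant simultaneous resolution $\mathcal Z \to V$,
where $V$ is a $G$-stable affine neighborhood of $x$ in $(f = 0)$ that is smooth away from $x$.
The reduced exceptional divisor $E \subset \mathcal Z_k$ is geometrically connected, so $H^0(E, \cO_E) = k$.
If the action is not symplectic, Lemma \ref{lem:normal}(1) gives
\[ H^0(E, N_E) = 0, \qquad H^1(E, N_E)^G = 0. \]
Suppose that $E$ has a $G$-stable flat lifting in $\mathcal Z$ modulo $\varpi^m$.
The obstruction to lifting it modulo $\varpi^{m+1}$ is an invariant element of $H^1(E, N_E)$, so it vanishes.
The new lifting is unique, hence again $G$-stable.
Thus $E$ lifts to all orders.
By Grothendieck's existence theorem \cite[V.6]{Knu}, it lifts to a closed subspace of $\mathcal Z$ that is proper and flat over $\cO_K$.
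The generic fiber of this subspace is a proper curve in the affine surface $\mathcal Z_K = V_K$, which is impossible.
\end{proof}

\begin{rem}
Both behaviors are visible in the family $z_1 z_2 + z_3^2 = s$,
which is resolved over the cover $s = t^2$ by blowing up $(z_1, z_3 - t)$.
The symplectic involution $z \mapsto (z_2, z_1, -z_3)$ fixes $s$ and $t$, so the map of fixed loci is the whole cover.
The non-symplectic involution $z \mapsto (z_1, z_2, -z_3)$ fixes $s$ but sends $t$ to $-t$,
so only the singular fiber is resolved equivariantly.
\end{rem}

\section{Proof of the main theorem} \label{sec:proof}

A \emph{model} of $X$ is a proper flat algebraic space over $\cO_K$ together with an identification of its generic fiber with $X$.
Isomorphisms of models respect these identifications.

\begin{prop}[{\cite[Propositions 4.5--4.7]{LM}}] \label{prop:LM}
Let $\cL$ be an ample line bundle on a K3 surface $X$ over $K$ with good reduction.
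Up to isomorphism, $X$ has exactly one projective model $\cX$ such that
$\cX_k$ is a K3 surface with at worst RDPs and a positive power of $\cL$ extends to an ample line bundle on $\cX$.
\end{prop}

Explicitly, $\cX = \Proj \bigoplus_{m \geq 0} H^0(\cX', \cL^m)$, where $\cL$ is extended to any proper smooth model $\cX'$.
The choice of $\cX'$ does not matter, because two smooth models agree outside codimension $2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be the given group, and let $\cL$ be the tensor product of the $G$-translates of an ample line bundle.
Let $\cX$ be the model of Proposition \ref{prop:LM}.
For $g \in G$ we have $g^* \cL \cong \cL$,
so composing the identification $\cX_K \cong X$ with $g$ gives another model with the same properties.
By uniqueness, $g$ extends to $\cX$. Thus $G$ acts on $\cX$.

The scheme $\cX$ is normal and Gorenstein, and its special fiber is integral.
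So a nonzero $2$-form on $X$, multiplied by a suitable power of $\varpi$, generates $\omega_{\cX/\cO_K}$.
This generator is $G$-invariant, because it is so on $X$.
Extend $K$ so that the finitely many singular points of $\cX_k$ are $k$-rational.
For each such point $x$, the stabilizer $G_x$ then acts symplectically on $\cO_{\cX, x}$.

Choose one singular point $x$ in each $G$-orbit.
By Theorem \ref{thm:local}, after a further finite extension of $K$
there is a $G_x$-equivariant simultaneous resolution of a $G_x$-stable neighborhood of $x$ containing no other singular point.
Transport it by $g \in G$ to a neighborhood of $gx$.
By $G_x$-equivariance, the result depends only on the point $gx$, up to unique isomorphism.
All these resolutions are isomorphisms away from the singular points.
They therefore glue with the smooth locus of $\cX \to \Spec \cO_K$ to a simultaneous resolution $\widetilde{\cX} \to \cX$,
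to which every element of $G$ lifts.
So $\widetilde{\cX}$ is a proper smooth model of $X$ on which $G$ acts.
\end{proof}

\end{document}
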